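\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\In}{in}
\newcommand{\G}{\mathcal G}
\newcommand{\calo}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}

\title[Rees algebras of complexity two]{Resolution of Rees algebras of complexity two in positive characteristic}
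\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benito and Villamayor resolve a Rees algebra in positive characteristic under a numerical condition on its H-function, known as the strong monomial case. We show that this condition may fail, by any amount, on a closed set near which the algebra has complexity two. This means that it is homogeneous for a subtorus of codimension two acting on a toric base, the integral weights of the eliminated variables being equal. The elimination algebra need not be monomial, and the dimension is arbitrary.

In particular, the $n$-fold points of a hypersurface $z^n+a_1z^{n-1}+\dots+a_n=0$ can be removed by blowing up smooth equimultiple centers whenever its Newton polytope has dimension at most three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{parrafo}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\G=\bigoplus I_nW^n$ be a Rees algebra on a smooth variety. Its singular locus $\Sing(\G)$ consists of the points where every $I_n$ has order at least $n$. A \emph{transformation} blows up a smooth center in $\Sing(\G)$, having normal crossings with the exceptional hypersurfaces, and divides $I_n$ by the $n$-th power of the new exceptional ideal. A \emph{resolution} is a sequence of transformations that makes the singular locus empty.

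The main theorem of \cite{BV2} constructs a resolution when a numerical invariant, the H-function, attains its lower bound. The centers are then given by intersections of exceptional hypersurfaces. Our purpose is to construct resolutions when the H-function is arbitrarily far from that bound, and centers of that kind do not suffice.
\end{parrafo}

\begin{parrafo}{\bf Presentations and slopes.}
A \emph{presentation} over a ring $S$ is a list
$$P=(f_1,\dots,f_e;\ g_1W^{m_1},\dots,g_lW^{m_l}),\qquad f_i=z_i^{n_i}+\sum_{j=1}^{n_i}a^{(i)}_jz_i^{n_i-j},$$
with $a^{(i)}_j,g_i\in S$. Its \emph{coefficients} are the $a_j^{(i)}$, of degree $j$, and the $g_i$, of degree $m_i$. For $c\in S^e$, the translate $P_c$ is obtained by substituting $z_i+c_i$ for $z_i$. We call $P$ \emph{solvable} if all coefficients of some translate vanish. We write $u^{-1}P$ for the result of dividing each coefficient of degree $j$ by $u^j$.

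If $S=K$ is a field with a valuation $v$, put
$$\Sl_v(P)=\min\Big\{\frac{v(a)}j\ \Big|\ a\text{ a coefficient of degree }j\Big\},\qquad H_v(P)=\sup_{c\in K^e}\Sl_v(P_c).$$
We write $H_x$ when $v$ is the order at a point $x$, closed or not, of a smooth variety.

A presentation with regular coefficients on a smooth variety $X$ defines the Rees algebra generated by the $f_iW^{n_i}$ and $g_iW^{m_i}$ on $X\times\A^e$. Locally in the \'etale topology, every differential Rees algebra in dimension $d$ with Hironaka invariant $\tau\geq e$ is weakly equivalent to one of these, with $\dim X=d-e$ \cite[Theorems 5.8 and 5.12]{BV2}. The $g_iW^{m_i}$ then generate the elimination algebra.

We work with such an algebra and its transforms. A transform $\G$ is described by data $(X,E,P,D)$. Here $X$ is a smooth variety with function field $K$, $E$ is a simple normal crossings divisor on $X$ containing the exceptional hypersurfaces, $P$ is the original presentation over $K$, and $D$ is a divisor supported on $E$. The locus $\Sing(\G)$ projects bijectively onto
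\begin{equation}\label{eqH}
\Sing=\{x\in X\mid H(x)\geq1\},\qquad\text{where } H(x)=H_x(P)-\ord_xD
\end{equation}
(see \ref{bundle}). The function $H$ is the H-function of \cite{BV2}. We always assume that $P$ is not solvable over $K$, since otherwise a single blow-up is a resolution.
\end{parrafo}

\begin{parrafo}{\bf The strong monomial case.}
Let $\eta_1,\dots,\eta_r$ be the generic points of the components of $E$ through a closed point $x$. The monomial algebra attached in \cite{BV2} to a sequence of transformations has order $\sum H(\eta_i)$ at $x$. So the H-function equals that order exactly when
\begin{equation}\label{eqM}
H_x(P)=H_{\eta_1}(P)+\dots+H_{\eta_r}(P).
\end{equation}
Benito and Villamayor prove that $\G$ has a resolution if its elimination algebra is monomial and (\ref{eqM}) holds at all closed singular points. See \cite{BV1} for $e=1$, and \cite[Theorems 1.20 and 6.6]{BV2} in general. Remark \ref{roof} discusses a second alternative listed in \cite[Theorem 1.20]{BV2}.

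We say that $P$ is \emph{piecewise monomial at $x$} if the list $P$ can be partitioned into sublists, each of which is solvable or satisfies (\ref{eqM}).
\end{parrafo}

\begin{definition}\label{defc}
The data have \emph{complexity two} on an open set $X^\circ\subset X$ if $\dim X=2$, or if the following conditions hold.
\begin{enumerate}
\item $X^\circ$ is an open subset of a smooth toric variety, stable under a subtorus $\T$ of codimension two, and $E\cap X^\circ$ lies in the toric boundary. Let $\Lambda$ be the character lattice of $\T$.
\item All coefficients of $P$ are semi-invariant under $\T$, and there are $\chi_i\in\Lambda\otimes\mathbb Q$ such that every nonzero $a_j^{(i)}$ has weight $j\chi_i$.
\item Those $\chi_i$ that belong to $\Lambda$ are equal.
\end{enumerate}
Condition (3) is empty for $e=1$. No condition is placed on the weights of the $g_i$.
\end{definition}

\begin{theorem}\label{main}
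Let $\G$ be described by $(X,E,P,D)$, and let $F\subset X$ be closed. Assume that $P$ is piecewise monomial at the closed points of $\Sing\setminus F$. If $F\neq\emptyset$, assume that the data have complexity two on a neighborhood of $F$. Then $\G$ has a resolution.
\end{theorem}

Taking $F=\emptyset$ and a single sublist recovers the theorem of Benito and Villamayor in the present setting. At the other extreme, $F=X$, no numerical hypothesis remains. For hypersurfaces this gives:

\begin{corollary}\label{cor}
Let $f=z^n+a_1z^{n-1}+\dots+a_n\in k[x_1,\dots,x_m][z]$, with $m\geq2$, not be of the form $(z-c)^n$. Suppose that the convex hull of the exponents of $f$ has dimension at most three. Then there is a sequence of blow-ups of $\A^{m+1}$, at smooth centers contained in the $n$-fold loci of the successive strict transforms of $\{f=0\}$, after which no $n$-fold point remains.
\end{corollary}

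The corollary applies to every such $f$ with at most four terms, in any number of variables. It also applies to every weighted homogeneous threefold of this form, of any multiplicity.

\begin{parrafo}{\bf Earlier work.}
The reduction to a monomial elimination algebra is due to Bravo and Villamayor \cite{BrV}. Kawanoue and Matsuki \cite{KM} treat condition (\ref{eqM}) as the tight monomial case, and show that it can be reached locally in ambient dimension three. The case $\dim X=2$ of Theorem \ref{main} belongs to the resolution of surfaces, and we claim no novelty for it; see \cite{Ab,CJS,HP,KM}. Toric and binomial varieties are resolved in all dimensions in \cite{BM,Bl}.

Cossart and Piltant resolve all threefolds, but not by equimultiple centers. With such centers they obtain a local result, along a valuation, for purely inseparable or Galois equations of degree $p$ \cite[Remark 1.4 and Theorem 1.5]{CP}. For these equations they also treat, in all dimensions, the case in which their invariant $\omega$ vanishes. The recent announcements reported in \cite{JS} concern the existence of smooth birational models, and are not used here.

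Our tools are Hironaka's characteristic polyhedron \cite{Hi} and his polyhedra game, which was solved by Spivakovsky \cite{Sp} and put in global form by Molina-Samper \cite{MS}. Section \ref{surf} follows the idea, due to Abhyankar \cite{Ab}, that on a surface the increases of the order (see also \cite{Mo}) are outweighed by its drops.
\end{parrafo}

\begin{parrafo}{\bf On the proof and its limits.}
The quotient of $X^\circ$ by $\T$ is birationally a surface. One cannot simply resolve on this surface and pull back, because the required centers need not lie in $\Sing$. Instead we use the polyhedra game to remove from $\Sing$ all strata of the boundary (Section \ref{game}). Applied to suitable auxiliary boundaries, it makes the quotient map toroidal \emph{near the singular locus} (Section \ref{tor}). The points that survive then lie over finitely many points of the surface. We add a curve through each of these and play again. Section \ref{surf} provides the invariant that stops this process, and Section \ref{end} completes the proof.

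We do not solve the monomial case in general, and we do not know whether condition (3) of Definition \ref{defc} can be removed.
\end{parrafo}

\section{Slopes, polyhedra and transformations}

Valuations in this section take values in $\Z$. All slopes of the translates of $P$ then lie in $\frac1N\Z\cup\{\infty\}$, where $N$ is a common multiple of the degrees of the coefficients. Note that $H_v(u^{-1}P)=H_v(P)-v(u)$. If $P$ is partitioned into sublists $Q$, then $H_v(P)=\min_Q H_v(Q)$.

\begin{lemma}\label{clean}
Suppose that $\mu=\Sl_v(P)$ is finite. Let $\In_vP$ be the presentation over $\gr_vK$ obtained by replacing each coefficient of degree $j$ with its class in degree $j\mu$.
\begin{enumerate}
\item If $\Sl_v(P_c)\geq\mu$, then $v(c_i)\geq\mu$ for all $i$.
\item $H_v(P)>\mu$ if and only if $\In_vP$ is solvable.
\item Suppose that the coefficients lie in a ring $S$ with fraction field $K$, that $v\geq0$ on $S$, and that $\gr_vS$ is normal. Then translations in $S^e$ suffice to compute $H_v(P)$.
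\item $H_v(P)$ is unchanged by an extension of valued fields with the same value group and separable residue extension.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v(c_i)<\mu$, the coefficient $f_i(c_i)$ of $P_c$ has value $n_iv(c_i)<n_i\mu$. This proves (1). Hence, if $\Sl_v(P_c)>\mu$, the classes of the $c_i$ in degree $\mu$ solve $\In_vP$. Conversely, if $\lambda$ solves $\In_vP$, then $\pm\lambda_i^{n_i}$ is the class of $a^{(i)}_{n_i}$. So $\lambda_i$ is homogeneous of degree $\mu$, and translation by a lift of $\lambda$ raises the slope. This proves (2).

By discreteness, repeating this step either reaches $H_v(P)$ or makes the slope tend to infinity. In (3), $\lambda_i$ is integral over $\gr_vS$, so it lifts to $S$. In (4), if $(z_i-\lambda_i)^{n_i}$ has coefficients in $\gr_vK$, then $\lambda_i$ is purely inseparable over $\gr_vK$, and therefore belongs to it.
\end{proof}

By (2), $H_x$ is the slope of a presentation in normal form in the sense of \cite{BV2}. Part (4) applies to a monomial valuation and its extension to the completed local ring at a closed point of its center.

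Let $S=k[[x_1,\dots,x_n]]$. The \emph{polyhedron} of a presentation over $S$ is the convex hull of the sets $m/j+\R^n_{\geq0}$, where $x^m$ occurs in a coefficient of degree $j$. It has finitely many vertices, all in $\frac1N\Z^n$. For $w\in\Z^n_{\geq0}$, let $v_w$ be the monomial valuation with $v_w(x_i)=w_i$. Then $\Sl_{v_w}$ is the minimum of $w$ on the polyhedron.

\begin{lemma}[Hironaka's preparation]\label{prep}
Every presentation over $S$ has a translate $P$ over $S$ such that $\Sl_{v_w}(P)=H_{v_w}(P)$ for all $w\in\Z_{\geq0}^n$. We call it \emph{prepared}.
\end{lemma}

\begin{proof}
Call a vertex $m$ solvable if the terms lying at $m$ form a solvable presentation. Then $m\in\Z^n$. A translation by $\lambda x^m$, with suitable $\lambda\in k^e$, removes $m$ and does not enlarge the polyhedron.

Repeat this, always choosing a solvable vertex with least coordinate sum. Each lattice point is used at most once, so the translations converge. A solvable vertex of the limit would be a solvable vertex at all late stages, and would have been removed. So the limit $P$ has none.

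If its polyhedron is empty, we are done. Otherwise suppose that $\In_{v_w}P$ is solvable. Choose a strictly positive $w'$ exposing a vertex of the face defined by $w$. Then $\In_{v_{w'}}P=\In_{v_{w'}}(\In_{v_w}P)$ is solvable, a contradiction. Now apply Lemma \ref{clean}(2).
\end{proof}

\begin{parrafo}\label{bundle}
The data $(X,E,P,D)$ are required to satisfy the following condition. Each point has a neighborhood $U$ on which $u^{-1}P_c$ has regular coefficients, for an equation $u$ of $D$ and some $c\in K^e$. By Lemma \ref{clean}(1), applied to the prime divisors of $U$, two choices of $c$ differ by $u$ times regular functions. So the schemes $U\times\A^e$, with coordinates $(z_i-c_i)/u$, glue to an affine bundle $\beta:V\to X$. The presentations $u^{-1}P_c$ define $\G$ on $V$.
\end{parrafo}

\begin{lemma}\label{transf}
The set $\Sing$ in {\rm(\ref{eqH})} is closed, and $\beta$ maps $\Sing(\G)$ bijectively onto it. A smooth closed $C\subset\Sing$ having normal crossings with $E$ lifts to the center of a transformation. Near its singular locus, the transform is described by the blow-up of $X$ along $C$, the same $P$, and the pull-back of $D$ plus the exceptional divisor.
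\end{lemma}

\begin{proof}
We may assume that $D=0$ and that $P$ is regular. At a singular point over $x$, the restriction of $f_i$ to the fiber has multiplicity $n_i$. So it equals $(z_i-\bar c_i)^{n_i}$ with $\bar c_i\in k(x)$, and the point is unique. For $c\in\calo_{X,x}^e$, the point $z=\bar c$ is singular exactly when $\Sl_x(P_c)\geq1$. Lemma \ref{clean}(3) gives the bijection. The image is closed because $\Sing(\G)$ is finite over $X$.

Apply Lemma \ref{clean}(3) to the order along $C$. Locally we may then assume that each coefficient of degree $j$ lies in $I(C)^j$, and the lift is $\{z=0\}\cap\beta^{-1}(C)$. At each point of the strict transform of $\beta^{-1}(C)$, the transform of some $f_i$ is a unit. The complement is covered by charts with coordinates $z_i/u_1$, where $u_1$ is an exceptional equation on the blow-up of $X$. There the transform is presented by $u_1^{-1}P$.
\end{proof}

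From now on we work only on $X$. We may replace $X$ by a neighborhood of $\Sing$, and we may enlarge $E$ there.

The next lemma bounds what a translation can gain on a one-dimensional torus.

\begin{lemma}\label{window}
Let $Q$ be a non-solvable presentation over $k[\theta^{\pm1}]$. Suppose that the exponents of each coefficient of degree $j$ lie in $[j\alpha,j(\alpha+L)]$. Then at each point $\lambda\in k^*$ we have $\Sl_\lambda(Q)\leq L$ and $\lfloor H_\lambda(Q)\rfloor\leq L$.
\end{lemma}

\begin{proof}
A nonzero Laurent polynomial whose exponents lie in an interval of length $jL$ has order at most $jL$ at $\lambda$. This gives the first bound.

Suppose that $\Sl_\lambda(Q_c)\geq m$ for an integer $m>L$, with $c$ regular at $\lambda$. This inequality depends only on $c$ modulo $(\theta-\lambda)^m$. So we may take each $c_i$ to be a Laurent polynomial with exponents in $\lceil\alpha\rceil,\dots,\lceil\alpha\rceil+m-1$. Then $Q_c$ satisfies the hypothesis with $L$ replaced by
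$$\max\{L,\ \lceil\alpha\rceil-\alpha+m-1\}<m.$$
This contradicts the first bound.
\end{proof}

\section{Combinatorial centers and the piecewise monomial case}\label{game}

\begin{parrafo}{\bf The polyhedra game.}
Consider a finite complex of smooth cones, in which distinct cones may have the same rays. Write $\one_\sigma$ for the sum of the primitive generators of a cone $\sigma$. A function $h$ on the complex is \emph{polyhedral} if on each cone it is the minimum of a finite nonempty set of nonnegative rational linear forms. A cone $\sigma$ is \emph{singular} if $h(\one_\sigma)\geq1$.

A \emph{move} at a singular cone $\sigma$ performs the star subdivision at $\one_\sigma$ and replaces $h$ by $h-\ell$. Here $\ell$ is linear on the new cones, equals $1$ at $\one_\sigma$, and vanishes on the other rays. If $\sigma$ is a ray, we regard it as replaced by a new ray. Note that only singular cones are subdivided.
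\end{parrafo}

The following lemma is \cite[Theorem 2]{MS} when cones are determined by their rays. We include a proof along the same lines, to cover the complexes we need.

\begin{lemma}\label{win}
Some finite sequence of moves leaves no singular cone.
\end{lemma}

\begin{proof}
We use induction on the dimension of the complex, the case of dimension zero being trivial.

\emph{Step 1: $h$ is linear on each cone.} Move at a singular cone with the fewest rays. Its proper faces are not singular. So a new cone $\sigma'$ subdividing a cone $\sigma$ has $(h-\ell)(\one_{\sigma'})<h(\one_\sigma)$. The finite multiset of these values, whose denominators are bounded, therefore decreases in the multiset order. The process stops.

\emph{Step 2: we can remove all singular cones containing a given ray.} Let $\rho$ be its generator. If $h(\rho)\geq1$, move at $\rho$. Otherwise define, on the link of $\rho$,
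\begin{equation}\label{link}
g(w)=\max\{w_0\geq0\mid h(w_0\rho+w)\geq w_0\}=\min_{a(\rho)<1}\frac{a(w)}{1-a(\rho)},
\end{equation}
where $a$ runs over the linear forms of $h$. The cone spanned by $\rho$ and $\omega$ is singular exactly when $g(\one_\omega)\geq1$. A move at this cone gives $a$ the value $a(\rho)+a(\one_\omega)-1$ on the new ray. Dividing by $1-a(\rho)$, we see that it induces the move at $\omega$ for $g$. Apply the induction hypothesis.

\emph{Step 3: $h(\one_\sigma)=1$ on all singular cones.} On a singular cone $\sigma$, choose a form $a$ with $a(\one_\sigma)=1$. Every singular face of $\sigma$ contains all rays on which $a$ is positive. After a move at such a face, $a-\ell$ vanishes on the new ray. So a singular cone subdividing $\sigma$ still contains all those rays, and still has value $1$. Thus every singular cone always contains an original ray. Apply Step 2 to each original ray in turn.

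\emph{Step 4: the general case.} Write $h=m+g$, where $m$ is linear on each cone and agrees with $h$ on the rays. Let $\nu$ be the maximum of $g(\one_\sigma)$ over the singular cones. If $\nu=0$, then $h=m$ on these cones, and Step 1 applies.

Otherwise set $h^*=\min\{g/\nu,\,m/(1-\nu)\}$, omitting the second entry if $\nu\geq1$. The singular cones of $h^*$ are the singular cones of $h$ with $g(\one_\sigma)=\nu$, and $h^*(\one_\sigma)=1$ on them. A move at one of them replaces $g$, $m$ and $h^*$ by $g-\nu\ell$, $m+(\nu-1)\ell$ and $h^*-\ell$. The argument of Step 3, applied to $g/\nu$, shows that $g(\one_\sigma)\leq\nu$ remains true on singular cones. So Step 3 for $h^*$ lowers $\nu$. As the denominator of $\nu$ is bounded, we finish after finitely many repetitions.
\end{proof}

A \emph{stratum} of $E$ is an irreducible component of an intersection of components of $E$. The stratum of a point is the smallest one containing it.

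\begin{proposition}\label{strata}
There is a sequence of transformations, with strata as centers, after which $\Sing$ contains no stratum.
\end{proposition}

\begin{proof}
On the cone complex of $(X,E)$, put $h(w)=H_{v_w}(P)-v_w(D)$. This function is polyhedral by Lemmas \ref{prep} and \ref{clean}(4). Its value at $\one_\sigma$ is the value of $H$ at the generic point of the corresponding stratum. By Lemma \ref{transf}, moves correspond to transformations. Apply Lemma \ref{win}.
\end{proof}

We also need to play along a hypersurface that is defined only locally. Let $\Sigma\subset\Sing$ be closed. Suppose that near each of its points
$$\Sigma=\Sing\cap V(y,\fa),$$
where $Y=\{y=0\}$ is a smooth hypersurface transversal to $E$, and $\fa\neq0$ is generated by monomials in the equations of $E$. Suppose that, at points of $\Sigma$, any two of the given local descriptions have the same $\fa$, and their functions $y$ agree modulo $\fa$ up to a unit.

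Consider a center in $\Sigma$ that is locally a stratum of $E+Y$. After blowing it up, divide $y$ and $\fa$ by the exceptional equation. This defines a new set $\Sigma$, lying over the old one, with the same properties.

\begin{proposition}\label{local}
After a suitable sequence of such transformations, $\Sigma$ contains no stratum of $E+Y$.
\end{proposition}

\begin{proof}
For $x\in\Sigma$, let $h_x(w,w_0)$ be the function of Proposition \ref{strata} for $E+Y$, where $w_0$ is the weight of $y$. Put
$$g_x(w)=\max\{w_0\mid 0\leq w_0\leq v_w(\fa),\ h_x(w,w_0)\geq w_0\}.$$
As in (\ref{link}), this is polyhedral. It is independent of $y$, because the valuation with weights $(w,w_0)$ is independent of $y$ when $w_0\leq v_w(\fa)$. For $x'\in\Sigma$ near $x$, the function $g_{x'}$ is the restriction of $g_x$ to a face.

Form the complex with one cone for each connected component of $\Sigma\cap E_\Gamma$, where $E_\Gamma$ runs over the intersections of components of $E$. The $g_x$ define a polyhedral function on it. A cone is singular exactly when the corresponding $Y\cap E_\Gamma$ lies in $\Sigma$. In that case, the points whose cone contains it as a face form a closed set, locally equal to $Y\cap E_\Gamma$. Blow up this set.

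Assign to each point of the new $\Sigma$ the cone of the subdivision spanned by the divisors through it, inside the cone of its image. Nearby points are again assigned the corresponding faces. By the computation in Step 2 above, $g$ changes by the corresponding move. So we can follow the sequence given by Lemma \ref{win}.
\end{proof}

\begin{proposition}\label{mono}
After the sequence in Proposition \ref{strata}, there is no singular point over a closed point at which $P$ was piecewise monomial.
\end{proposition}

\begin{proof}
Let $x'$ be a closed point over such a point $x$, and let $\eta$ be the generic point of its stratum. The new divisor $D$ has the same order at $x'$ and $\eta$. So it suffices to prove $\lfloor H_{x'}(Q)\rfloor\leq\lfloor H_\eta(Q)\rfloor$ for each non-solvable sublist $Q$ satisfying (\ref{eqM}).

We may take $Q$ regular and prepared over $k[[x_1,\dots,x_n]]$, with $E=\{x_1\cdots x_r=0\}$. By (\ref{eqM}), its polyhedron has the single vertex
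$$h=(H_{\eta_1}(Q),\dots,H_{\eta_r}(Q),0,\dots,0).$$
Let $\bar ax^{jh}$, with $\bar a\in k$, be the term at this vertex of a coefficient $a$ of degree $j$. These terms form a non-solvable presentation.

The lattice of Laurent monomials in $x_1,\dots,x_r$ has a basis consisting of equations $\xi_i$ of the boundary at $x'$ and units $\theta_i$. Write $x^h=\xi^{h'}\theta^\gamma$, so that $H_\eta(Q)=|h'|$, the sum of the entries of $h'$. By Lemma \ref{clean}(1), a translation preparing $Q$ at $x'$ is divisible by $\xi^{\lceil h'\rceil}$. If $h'$ is not integral, this translation does not affect the terms in $\xi^{jh'}$. One of these has a unit coefficient, so $H_{x'}(Q)=|h'|$.

Now let $h'$ be integral, and suppose that $H_{x'}(\xi^{-h'}Q)\geq1$. On the fiber of the stratum over $x$, the coefficients of $\xi^{-h'}Q$ are the $\bar a\theta^{j\gamma}$. If $\gamma$ has a non-integral entry, let the corresponding $\theta_i$ vary and fix the others at their values at $x'$. If $\gamma$ is integral, fix all of them, and regard the result as a constant presentation on a one-dimensional torus. In both cases we get a non-solvable presentation as in Lemma \ref{window}, with $L=0$, that has $H_\lambda\geq1$ at some point $\lambda$. This is impossible.
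\end{proof}

\section{Descent on a surface}\label{surf}

\begin{parrafo}
Let $t$ be a closed point of a smooth surface, lying on a smooth curve $\{u=0\}$. Let $Q$ be a non-solvable presentation with coefficients in $\calo_t[1/u]$. A \emph{curvette} is an element $y$ with $\widehat\calo_t=k[[u,y]]$.

Apply Lemma \ref{prep} after rescaling by a power of $u$. It shows that $w\mapsto H_{v_w}(Q)$ is the support function of a polygon $\Delta(y)\subset\R\times\R_{\geq0}$. Let $(h,\delta)$ be its leftmost vertex. Then $h=H_{\ord_u}(Q)$, and for $m\geq1$ we have
\begin{equation}\label{eqdelta}
mh\leq H_{v_{(m,1)}}(Q)\leq mh+\delta,
\end{equation}
with equality on the right for large $m$. The valuations $v_{(m,1)}$ do not depend on $y$, so neither does $\delta$. Call $t$ \emph{terminal} if $\delta=0$, or if $h\in\Z$ and $\delta<1$.

A primitive $w=(w_1,w_2)$ with positive entries defines a curve on a toric blow-up in the coordinates $(u,y)$. The closed points of its open orbit are the \emph{successors} of $(t,y)$. Each successor, together with this curve, is again in the situation above.
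\end{parrafo}

\begin{proposition}\label{descent}
At each point choose a curvette, taking one whose polygon has a single vertex if such a curvette exists. Then there is no infinite chain of non-terminal points in which each is a successor of the previous one.
\end{proposition}

\begin{proof}
Take $Q$ prepared for $(u,y)$. Let $t'$ be a successor belonging to $w$, with invariants $(h',\delta')$. Put $\theta=y^{w_1}/u^{w_2}$, and let $u'$ be a monomial of weight one. For a coefficient $a$ of degree $j$, let $\bar a(\theta)$ be the coefficient of $u'^{jh'}$ in $a$.

The face of $\Delta(y)$ defined by $w$ lies between the heights $0$ and $\delta$. So the exponents of $\bar a$, divided by $j$, lie in a fixed interval of length $L\leq\delta/w_1$. If that face is a vertex, then $L=0$.

By Lemma \ref{clean}(1), a translation preparing $Q$ at $t'$ is divisible by $u'^{\lceil h'\rceil}$. If $h'\notin\Z$, it leaves the $\bar a$ unchanged, and they are not all zero. If $h'\in\Z$, it translates the presentation formed by the $\bar a$, which is not solvable by Lemma \ref{clean}(2). Lemma \ref{window} and its proof therefore give
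\begin{equation}\label{eqdrop}
\delta'\leq L\quad\text{if }h'\notin\Z,\qquad\qquad \lfloor\delta'\rfloor\leq L\quad\text{in all cases.}
\end{equation}
In particular, if $\Delta(y)$ has a single vertex, then all successors are terminal.

At a non-terminal point, put $\kappa=\lfloor\delta\rfloor$ if $\delta\geq1$, and $\kappa=\delta$ otherwise. Thus $\kappa\in\frac1N\Z_{>0}$. Suppose that $t$ and $t'$ are both non-terminal. If $\delta'\geq1$, then $w_1\kappa'$ is a positive integer at most $\delta$, so $w_1\kappa'\leq\kappa$. If $\delta'<1$, then $h'\notin\Z$, so either $w_1\kappa'\leq\delta=\kappa$ or $\kappa'<1\leq\kappa$. Hence $\kappa'\leq\kappa$, and the inequality is strict when $w_1\geq2$.

So we may assume that $w_1=1$ at every step of an infinite chain $t_0,t_1,\dots$. Then $u$ remains an equation of the distinguished curve. By induction, $t_i$ has a curvette $(y_0-\phi_i(u))/u^{n_i}$, where $y_0$ is a curvette at $t_0$, the $n_i$ increase strictly, and $\phi_{i+1}\equiv\phi_i$ modulo $u^{n_i+1}$. Put $y_\infty=y_0-\lim\phi_i$.

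Now $y_\infty/u^{n_i}$ is a curvette at $t_i$. Its polygon is generated by the image of $\Delta(y_\infty)$ under $(m_1,m_2)\mapsto(m_1+n_im_2,m_2)$, so it has a single vertex for large $i$. By our rule, the curvette chosen at $t_i$ has the same property. Then $t_{i+1}$ is terminal, a contradiction.
\end{proof}

\section{Making the quotient map toroidal near the singular locus}\label{tor}

\begin{parrafo}\label{facts}
Assume now that the data have complexity two on all of $X$. If $X$ is a surface, take $\T$ trivial. Otherwise enlarge $E$ to the whole toric boundary. An element of $\T$ changes each member of the list $P$ by a constant rescaling, so $\Sing$ is invariant. All centers below will be invariant too.

Put $K_0=K^\T$. Let $Z$ be a smooth projective surface with function field $K_0$, let $B$ be a simple normal crossings divisor on $Z$, and let $\pi:X\dashrightarrow Z$ be the quotient map. Suppose that $\pi$ is defined at a closed point $x$, and that $b$ components of $B$ pass through $\pi(x)$. Their equations define, locally, a smooth map $Z\to\A^b$.

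We call $\pi$ \emph{toroidal at $x$ for $(E,B)$} if an invariant neighborhood of $x$ is equivariantly isomorphic, over $Z$, to an open subset of $Z\times_{\A^b}X_\sigma$. Here $X_\sigma$ is a smooth affine toric variety whose boundary pulls back to $E$. The map $X_\sigma\to\A^b$ is a dominant toric morphism, and the induced map of tori has kernel $\T$. We take $\sigma$ to be the cone of the stratum of $x$.

The \emph{rank} of $x$ is the dimension of the image of $\sigma$ in $\R^b$. On a toric variety the rank makes sense even where $\pi$ is not defined, by projecting to the cocharacters of the quotient torus. The following facts are read off from the charts.
\begin{enumerate}
\item[(a)] Toroidality is preserved by blowing up strata of $E$.
\item[(b)] We may add to $B$ a curve having normal crossings with it, if we add its preimage to $E$. This multiplies $X_\sigma$ and $\A^b$ by $\A^1$. Conversely, we may remove a component of $B$ whose pull-back is a single reduced component of $E$ dominating it.
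\item[(c)] If $\sigma$ maps into a cone of a toroidal blow-up of $(Z,B)$, then $\pi$ lifts to a map that is toroidal at $x$. For toroidal $\pi$, this applies whenever $x$ has rank at most one.
\item[(d)] If $x$ has rank two, its orbit is dense in its stratum. So if $x\in\Sing$, the whole stratum lies in $\Sing$.
\end{enumerate}
\end{parrafo}

\begin{proposition}\label{toroidal}
Let $Z^\circ$ be a dense open subset of the quotient torus, or of $X$ if $X$ is a surface. After a sequence of transformations, and after enlarging $E$ near $\Sing$, there is a pair $(Z,B)$ such that $\pi$ is toroidal at all closed points of $\Sing$, and $Z\setminus B$ is an open subset of $Z^\circ$.
\end{proposition}

\begin{proof}
We pass through an intermediate condition, in which some curves count as boundary only along certain closed sets.
\begin{quote}
$(*)$ There are finitely many disjoint closed invariant sets $U_j\subset\Sing$, and curves $C_j\not\subset B$, such that each $B+C_j$ has simple normal crossings. At singular points outside $\bigcup U_j$, the map $\pi$ is toroidal for $(E,B)$. At points of $U_j$ it is toroidal for $(E+Y_j,B+C_j)$, where $Y_j$ is a smooth hypersurface that dominates $C_j$ and has multiplicity one in $\pi^*C_j$.
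\end{quote}
After any transformation, $U_j$ is replaced by the set of singular points above it, and $Y_j$ by its strict transform.

\smallskip
\emph{Step 1: we can achieve $(*)$.} If $X$ is a surface, take a compactification whose boundary, together with $E$, has normal crossings.

Otherwise apply Proposition \ref{strata}. By (d), all singular points now have rank at most one. Let $(Z,B)$ be a smooth projective toric surface, with its boundary, whose fan contains the images of all rays of $X$ and their opposites. Then $\pi$ is toroidal at every singular point whose cone does not map onto a whole line.

For a line $\ell$, the singular points whose cone maps onto $\ell$ form a closed set. These sets are disjoint for different lines. Let $s,u$ be a basis of the characters of the quotient torus, with $s$ orthogonal to $\ell$. Near the set attached to $\ell$, the function $s$ is a unit, and its fibers on the open strata concerned are orbits. No stratum lies in $\Sing$, so $s$ takes finitely many values on this set. Let the $U_j$ be its level sets, for all $\ell$.

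If $s=\lambda$ on $U_j$, put $y=s-\lambda$. Let $Y_j$ and $C_j$ be the zero sets of $y$ near $U_j$ and on $Z$. Near $U_j$, the pair $(X,E+Y_j)$ is again open in a toric variety with its boundary, and the invariant characters are now $y$ and $u$.

Apply Proposition \ref{local} to $\Sigma=\bigcup U_j$, with $\fa$ the monomial ideal of indeterminacy of $u$. Then apply Proposition \ref{strata} to $E$.

Suppose that $u$ is still indeterminate at a point of $U_j$, after either of these two sequences. On the cone of this point for $E+Y_j$, the weight of $u$ takes both signs, while that of $s-\lambda$ is nonnegative and not zero. So the point has rank two. By (d), the first sequence leaves no such point on $Y_j$, and the second leaves none off $Y_j$. Hence $u$ or $u^{-1}$ is regular at each point of $U_j$, and $(*)$ holds.

\smallskip
\emph{Step 2: we can blow up any point $t\in B$ and restore $(*)$.} The new $B$ is the reduced total transform, and the new $C_j$ are the strict transforms. If $t$ lies on two components of $B$, then no $C_j$ contains it. In this case Proposition \ref{strata}, together with (c) and (d), suffices.

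Suppose that $B=\{u=0\}$ is smooth at $t$. At a singular point $x$ over $t$, choose functions $y_0$ and $y$ as follows.
\begin{itemize}
\item If $x\in U_j$ and $t\in C_j$, let $y_0$ define $C_j$ and let $y$ define $Y_j$.
\item Otherwise let $y_0\in\calo_{Z,t}$ be any curvette, and let $y=y_0$.
\end{itemize}
In both cases $\pi$ is toroidal at $x$ for $(E+Y,\{uy_0=0\})$, where $Y=\{y=0\}$, and $y$ divides $y_0$.

In the first case, $y_0/y$ is a unit at the nearby singular points outside $U_j$, by (b). Also, any two curvettes agree modulo $u$ up to a unit. So these choices, with $\fa=(u)$, define a closed set $\Sigma$ to which Proposition \ref{local} applies.

The points of $\Sigma$ have rank two for $E+Y$ at every stage, because they lie on $Y$ and over $u=0$. By (d), the proposition makes $\Sigma$ empty. Thus $(u,y)=\xi\cdot(u',y')$ at each singular point over $t$, where $\xi$ is a monomial, $y'$ defines $Y$, and one of $u',y'$ is a unit. Apply Proposition \ref{strata} to $E$, which preserves this property.

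Consider now a singular point over $t$. If $u'$ is a unit, then $u$ divides $y_0$. Otherwise the point is not on $Y$, so it has rank at most one by (d). In either case $\pi$ lifts to the blow-up of $t$. By (c), the lift is toroidal when the strict transform of $\{y_0=0\}$ is included in the boundary.

For the first kind of choice, this is what $(*)$ requires. For the second kind, we must remove that strict transform. If the point maps to it, then $y_0/u=y'/u'$ is regular, so $u'$ is a unit and $y_0/u$ defines $Y$. So (b) allows the removal. At points not over $t$, condition $(*)$ persists by (a).

\smallskip
\emph{Step 3: conclusion.} Choose a curve $C$ containing $Z\setminus Z^\circ$, and let $B'$ be the reduced union of $B$, $C$ and the $C_j$. Take a general smooth curve of high degree through the singular points of $B'$ that lie outside $B$. It has normal crossings with each $B+C_j$, so by (b) we may add it to $B$ and to $B'$.

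All singular points of $B'$ now lie on $B$, and this remains true under point blow-ups and total transforms. By Step 2, we can carry out an embedded resolution of $B'$ while keeping $(*)$. Finally, (b) allows us to replace $B$ by $B'$ at all singular points.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

\begin{parrafo}
We first compute slopes in the setting of \ref{facts}. Let $P_0$ be the sublist of those $f_i$ with $\chi_i\in\Lambda$. Let $\zeta$ be a character of the big torus having their common weight. Then $Q=\zeta^{-1}P_0$ is a presentation over $K_0$. This is where condition (3) of Definition \ref{defc} is used. When $\T$ is trivial, $P_0$ consists of all the $f_i$ and $\zeta=1$.

Call the nonzero coefficients of $P$ outside $P_0$ \emph{rigid}.
\end{parrafo}

\begin{lemma}\label{formula}
For every $\T$-invariant valuation $v$ of $K$ with values in $\Z$,
$$H_v(P)=\min\Big\{H_{v|K_0}(Q)+v(\zeta),\ \ \frac{v(a)}j\ \ (a\text{ rigid of degree }j)\Big\}.$$
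\end{lemma}

\begin{proof}
The semi-invariants span a Laurent polynomial ring $K_0[\Lambda]$ with fraction field $K$. Initial forms of semi-invariants of distinct weights are linearly independent. So the graded ring of $K_0[\Lambda]$ is a Laurent polynomial ring over $\gr_vK_0$, and it is normal.

Suppose that the initial form of $f_i$ is $(z_i-\lambda)^{n_i}$ with $\lambda\neq0$. Then $\lambda^{n_i}$ is a unit of this ring, of weight $n_i\chi_i$. Hence $\lambda$ is a unit of it too. So $\chi_i\in\Lambda$, and $\lambda$ is the initial form of an element of $K_0\zeta$. Translation by that element keeps $f_i$ homogeneous.

By Lemma \ref{clean}(2), translations in $K_0\zeta$ therefore compute $H_v(f_i)$ if $\chi_i\in\Lambda$. If $\chi_i\notin\Lambda$, then $H_v(f_i)=\Sl_v(f_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{strata}. By Proposition \ref{mono}, the singular locus now lies over $F$. Blowing up strata preserves Definition \ref{defc}. So we may assume that the data have complexity two on all of $X$.

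Write each rigid coefficient as a character of the big torus times an element of $K_0$. Choose $Z^\circ$ on which these elements are units. If $Q$ is not solvable, shrink $Z^\circ$ so that $Q$ is regular and $H_t(Q)<1$ at all points $t\in Z^\circ$. This is possible by Lemma \ref{transf}.

Apply Proposition \ref{toroidal}, and then Proposition \ref{strata}. By \ref{facts}(c) and (d), after a toroidal blow-up of $Z$ the following holds.
\begin{quote}
$(**)$ At each closed point $x\in\Sing$, the map $\pi$ is toroidal, $\pi(x)$ lies on at most one component of $B$, and the stratum of $x$ is not contained in $\Sing$.
\end{quote}
Moreover, near $\Sing$, both $\zeta$ and the rigid coefficients are units times Laurent monomials in the equations of $E$.

\smallskip
\emph{Step 1: under $(**)$, the set $\pi(\Sing)$ consists of finitely many non-terminal points of $B$.}
Let $x\in\Sing$ be closed, and put $t=\pi(x)$. Let $v'$ be the order along the stratum of $x$, and let $v$ be the order along the fiber of that stratum over $t$.

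By \ref{facts}(b) and (d), this fiber lies in $\Sing$, while the stratum does not. The valuations $v$ and $v'$ agree on $D$, on $\zeta$ and on the rigid coefficients. Hence Lemma \ref{formula} shows that $Q$ is not solvable, and that
\begin{equation}\label{jump}
\lfloor H_{v|K_0}(Q)\rfloor>\lfloor H_{v'|K_0}(Q)\rfloor .
\end{equation}

If $t\notin B$, these restrictions are $\ord_t$ and the trivial valuation. Both sides of (\ref{jump}) would then be zero. So $t$ lies on a component $\{u=0\}$ of $B$. The restrictions are then $v_{(m,1)}$ and $m\ord_u$, where $m=v'(u)\geq1$. Comparing (\ref{jump}) with (\ref{eqdelta}), we see that $t$ is not terminal.

Finally, a stratum with infinitely many fibers in $\Sing$ would itself lie in $\Sing$. So $\pi(\Sing)$ is finite.

\smallskip
\emph{Step 2: given $t\in\pi(\Sing)$ and a curvette $y$, we can restore $(**)$ so that all singular points over $t$ map to successors of $(t,y)$.}
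All centers will lie over $t$, so we work over a neighborhood of $t$ containing no other point of $\pi(\Sing)$.

The curvette may be formal. For each $M$, choose $y_M\in\calo_{Z,t}$ agreeing with $y$ modulo $u^M$, up to a unit. Let $Y_M$ be the preimage of $\{y_M=0\}$. By \ref{facts}(b), the complex of the strata of $E+Y_M$ that meet $\pi^{-1}(t)$ does not depend on $M$. By Lemma \ref{formula}, its function is
$$h_M(w)=\min\{\varphi_M(w(u),w(y))+l_0(w),\ l_1(w),\ l_2(w),\ \dots\}.$$
Here $w(u)$ and $w(y)$ denote the weights of $u$ and $y_M$, and $\varphi_M$ is the support function of $\Delta(y_M)$. The $l_i$ are linear on each cone, independent of $M$, and zero on the ray of $Y_M$. The form $l_0$ is integral.

Define $h_\infty$ in the same way, using the support function $\varphi_\infty$ of $\Delta(y)$. Then $h_\infty(w)=h_M(w)$ whenever $w(y)<Mw(u)$, since the two monomial valuations on $K_0$ coincide. It follows that $h_\infty$ is nonnegative, and hence polyhedral.

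We have $\varphi_\infty(0,1)<1$. Indeed, orders are preserved by completion, and the singular locus defined by $Q$ on $Z\setminus B$ is empty. Consider a cone on which $w(u)=0$. Its face obtained by omitting the ray of $Y_M$ is not singular, because $\Sing$ lies over $t$. Since $l_0$ is integral and $\varphi_\infty(0,1)<1$, the cone is not singular for $h_\infty$ either.

Choose moves for $h_\infty$ as in Lemma \ref{win}. Then choose $M$ so large that $w(y)<Mw(u)$ for every $w=\one_\sigma$ with $w(u)>0$ that occurs at some stage. The same moves are then allowed for $h_M$. They give transformations with centers over $t$, after which no stratum of $E+Y_M$ lies in $\Sing$.

By \ref{facts}(d), each remaining singular point over $t$ has rank one. Its cone maps onto a ray with $0<w(y)<Mw(u)$. So the point is not on $Y_M$. By \ref{facts}(c), it maps toroidally to a successor of $(t,y)$ on a suitable blow-up of $Z$. We discard $Y_M$, and $(**)$ holds again.

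\smallskip
\emph{Step 3: termination.}
Repeat Step 2, choosing curvettes as in Proposition \ref{descent}. By Step 1, the points $t$ that occur are non-terminal, and they form finitely many trees with finite branching. By Proposition \ref{descent}, these trees have no infinite branch. So they are finite, and the process ends with $\Sing=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Project the exponents of $f$ from the exponent of $z^n$. This shows that the points $\alpha/j$, for the monomials $x^\alpha$ of the $a_j$, lie in a rational affine plane. Let $\T\subset\mathbb G_m^m$ be the subtorus of codimension two that annihilates the direction of this plane. Then $P=(f)$ has complexity two on $\A^m$, with $e=1$. A resolution of the algebra generated by $fW^n$ is the required sequence.
\end{proof}

\begin{remark}\label{roof}
Strata of the exceptional divisor do not suffice in Theorem \ref{main}, even in very simple cases. Consider the algebra generated by $(z^p+u^{2p-1}y)W^p$ and $u^2W$. Up to integral closure it is differential, and its elimination algebra is generated by $u^2W$.

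Blowing up $z=u=0$ gives the presentation $(z^p+u^{p-1}y;\,uW)$. Its only singular point is the origin, which is not a stratum. There $H=1$, which is also the order of the elimination algebra. The monomial algebra, however, has order $1-1/p$, so its combinatorial resolution is the empty sequence.

Thus equality of $H$ with the order of the elimination algebra, the second alternative in \cite[Theorem 1.20]{BV2}, does not give a combinatorial resolution. The final form of that result, \cite[Theorem 6.6]{BV2}, assumes (\ref{eqM}) and is not affected.
\end{remark}

\end{document}
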